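\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}{\noindent{\em Proof\/:}}{\hfill$\Box$\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\title{Very ample polarizations\\ from cosets on an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be an ample line bundle on a complex abelian variety $A$ of
dimension $g$. If $L$ is a proper power of another line bundle, the
theorems of Lefschetz and Ohbuchi decide whether it is very ample. They
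say nothing about polarizations of type $(1,\ldots,1,d)$ with $g\ge2$.

For generic surfaces of type $(1,d)$, Ramanan \cite{R} proved very
ampleness when $d\ge5$; threefolds were studied by Birkenhake, Lange and
Ramanan \cite{BLR}. In arbitrary dimension, the main theorem of Debarre,
Hulek and Spandaw \cite[corollary~25]{DHS} states that {\em $L$ is very
ample if $(A,L)$ is generic of type $(1,\ldots,1,d)$ and $d>2^g$.} They
build a degenerating family by Mumford's construction, extend the
polarization and its sections to the singular fibre, and compute the
differential of the resulting map at the singular points. Later, Ito
\cite{It} obtained projective normality for $d\ge2^{g+1}-1$ by means of
base-point-freeness thresholds. Projective normality fails for smaller
$d$, so this does not recover the whole theorem.

We give a short proof of the theorem of \cite{DHS} which uses neither
degenerations nor theta series. It also replaces the exponential bound by
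a quadratic one: the generic $L$ is very ample as soon as
\[
     d\ge \frac{g(g+1)}{2}+3
\]
(see corollary~\ref{main}).

The proof consists of one example. Take $g+1$ finite subgroups of an
elliptic curve whose orders add up to $d$. Adding one coset of each gives
a divisor of degree $d$. The choices for which this divisor lies in a
fixed linear system form an abelian variety of dimension $g$, which thus
maps to $\PR^{d-1}$ (see proposition~\ref{map}). For suitable subgroups,
the cosets can be recovered one after the other by summing characters
over the divisor, and the map is an embedding (see theorem~\ref{emb}).
Only textbook facts are used: duality for abelian varieties, the seesaw
theorem and the irreducibility of the moduli space \cite{BL,M}.

The idea of testing a generic statement on a variety isogenous to a
product of elliptic curves goes back at least to \cite{BLR}, and it is
used in \cite[\S2]{DHS} for base-point-freeness and birationality. The
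closest construction known to us is Ito's \cite[\S5]{It}: our variety is,
up to a sign, the divisor called $\Gamma$ there, taken in a product of
$g+1$ curves. Lemma~\ref{type} is a special case of a standard result on
complementary abelian subvarieties \cite[corollary~12.1.5]{BL}. When all
the subgroups are trivial, our map is the classical quotient
$E^g\to\PR^g$ by the symmetric group on $g+1$ letters (cf.~\cite{A}).
Finally, isolating one coset by a character is the device used by
Mirsky--Newman and Davenport--Rado for exact covering systems of the
integers.

\section{Linear systems on products of elliptic curves}\label{constr}

In this section, $E=\C/(\Z+\Z\tau)$ is any elliptic curve and
$G_1,\ldots,G_{g+1}$ are finite subgroups of $E$, with $g\ge1$ and
$G_1=\{0\}$. We set
\[
     d=|G_1|+\cdots+|G_{g+1}|.
\]

\subsection{The polarization}

Let $p_j:E\to E_j=E/G_j$ be the projection. We identify each elliptic
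curve with its $\Pic^0$ by $x\mapsto\cO((x)-(0))$. Pulling back divisors
by $p_j$ then gives the dual isogeny $\hat p_j:E_j\to E$, and
$\hat p_jp_j$ is multiplication by $|G_j|$. Let
\[
     X=E_1\times\cdots\times E_{g+1},\qquad
     \Theta=\sum_j\operatorname{pr}_j^*(0),
\]
and consider the mutually dual homomorphisms
\[
     p=(p_1,\ldots,p_{g+1}):E\to X,\qquad
     \sigma=\sum_j\hat p_j\circ\operatorname{pr}_j:X\to E.
\]
Define
\[
     A=\ker\sigma,\qquad L=\cO_X(\Theta)|_A.
\]
Since $\hat p_1$ is the identity, $A$ projects isomorphically onto
$E_2\times\cdots\times E_{g+1}$. It is therefore an abelian variety of
dimension $g$, and $L$ is ample because $\Theta$ is.

\begin{lem}\label{type}
The line bundle $L$ is of type $(1,\ldots,1,d)$.
\end{lem}
\begin{pf}
Write $t_x$ for translation by $x$. The type $(d_1,\ldots,d_g)$ of $L$ is
determined by
\[
     K(L)=\{x\in A;\ t_x^*L\cong L\}\cong\bigoplus_i(\Z/d_i\Z)^2.
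\]
Dualizing the split exact sequence $0\to A\to X\to E\to0$, we see that the
kernel of the restriction map $X=\Pic^0(X)\to\Pic^0(A)$ is $p(E)$. The
class of $t_x^*\Theta-\Theta$ in $\Pic^0(X)=X$ is $-x$, hence
$K(L)=A\cap p(E)$. Now $p$ is injective and $\sigma p$ is multiplication
by $d$. It follows that $K(L)$ is isomorphic to the $d$-torsion subgroup
$(\Z/d\Z)^2$ of $E$.
\end{pf}

\subsection{The morphism}

For $x_j\in E_j$, let $[x_j]=p_j^*(x_j)$. This is a coset of $G_j$, viewed
as a reduced divisor on $E$. To a point $x=(x_1,\ldots,x_{g+1})$ of $A$ we
attach the divisor
\[
     D_x=[x_1]+\cdots+[x_{g+1}]
\]
of degree $d$. The class of $D_x-D_0$ in $\Pic^0(E)$ is $\sigma(x)=0$.
With $M=\cO_E(D_0)$, we thus get a map
\begin{align*}
     \phi:A&\to|M|\cong\PR^{d-1}\\
          x&\mapsto D_x.
\end{align*}
The covering $\C\to E\to E_j$ identifies every tangent space of $E_j$ with
$\C$, so that $T_xA$ is a subspace of $\C^{g+1}$.

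\begin{pro}\label{map}
{\rm(i)} The map $\phi$ is a morphism, and $\phi^*\cO(1)\cong L$.

\noindent{\rm(ii)} If $v=(v_1,\ldots,v_{g+1})\in T_xA$ lies in the kernel
of the differential of $\phi$, then
\[
     v_1[x_1]+\cdots+v_{g+1}[x_{g+1}]=0
\]
as a divisor on $E$ with complex coefficients.
\end{pro}
\begin{pf}
Let $\cD$ be the pullback of $\Theta$ by the map $E\times A\to X$,
$(t,x)\mapsto x-p(t)$. It cuts out $D_x$ on $E\times\{x\}$. Hence
$\cO(\cD)$ restricts to $M$ on every $E\times\{x\}$, and it restricts to
$L$ on $\{0\}\times A$. By the seesaw theorem \cite[\S5]{M}, it is
isomorphic to $M\boxtimes L$. If $m_1,\ldots,m_d$ is a basis of
$H^0(E,M)$, the K\"unneth formula shows that $\cD$ has an equation
\[
     s(t,x)=\sum_{i=1}^d m_i(t)\,l_i(x),\qquad l_i\in H^0(A,L).
\]
For each $x$, the section $s(\cdot,x)$ is non-zero and has divisor $D_x$.
So the $l_i$ have no common zero and $\phi=(l_1:\cdots:l_d)$, whence (i).

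For (ii), trivialize $L$ near $x$. The hypothesis on $v$ means that there
is a constant $c$ with $\partial_vl_i(x)=c\,l_i(x)$ for all $i$, that is,
\[
     \partial_vs(\cdot,x)=c\,s(\cdot,x).
\]
Fix $t\in E$ and let $J=\{j;\ p_j(t)=x_j\}$. The coordinate of $\C$
induces local coordinates $z$ on $E$ centred at $t$, and $z_j$ on $E_j$
centred at $x_j$. By the definition of $\cD$, near $(t,x)$ we have
$s=u\prod_{j\in J}(z-z_j)$, where $u$ does not vanish. Along
$E\times\{x\}$, where all $z_j$ are zero, this gives
\[
     c=\frac{\partial_vs}{s}
      =\frac{\partial_vu}{u}-\frac1z\sum_{j\in J}v_j.
\]
The left-hand side has no pole, so $\sum_{j\in J}v_j=0$. This sum is the
coefficient of the point $t$ in $\sum_jv_j[x_j]$.
\end{pf}

\section{Very ampleness}

Given $g\ge1$ and $d$, set $k=d-g(g+1)/2$. Until the end of the proof of
theorem~\ref{emb}, we assume that
\begin{equation}\label{hyp}
     \text{{\em either $k\ge3$, or $k=2$ and $g\le2$.}}
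\end{equation}
We apply \S\ref{constr} to the cyclic groups
\[
     G_j=\langle 1/j\rangle\quad(1\le j\le g),\qquad
     G_{g+1}=\langle\tau/k\rangle,
\]
whose orders $1,2,\ldots,g,k$ add up to $d$.

For integers $1\le j\le g$ and $0<b<k$, consider the character
\begin{align*}
     \chi_{j,b}:E&\to\C^*\\
     \alpha+\beta\tau&\mapsto e^{2\pi i(j\alpha+b\beta)}
     \qquad(\alpha,\beta\in\R/\Z).
\end{align*}
It is trivial on $G_j$, hence defines a character of $E_j$. It is
non-trivial on $G_l$ for every $l>j$, because neither $j/l$ nor $b/k$ is
an integer. For a divisor $D=\sum c_t\,(t)$ with complex coefficients, put
$S_{j,b}(D)=\sum c_t\,\chi_{j,b}(t)$. A character which is non-trivial on
a finite subgroup has sum zero over each of its cosets. Therefore
\begin{equation}\label{tri}
     S_{j,b}([x_l])=
     \begin{cases}
          j\,\chi_{j,b}(x_j)&\text{if $l=j$}\\
          0&\text{if $l>j$.}
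     \end{cases}
\end{equation}

\begin{pro}\label{inj}
The morphism $\phi$ is injective.
\end{pro}
\begin{pf}
Let $x$ and $y$ be points of $A$ with $D_x=D_y$.

\smallskip\noindent{\em The case $k\ge3$.}
Suppose that $x\ne y$ and let $j$ be the first index with $x_j\ne y_j$.
Then
\[
     \sum_{l\ge j}[x_l]=\sum_{l\ge j}[y_l],
\]
which excludes $j=g+1$. Applying $S_{j,1}$ and $S_{j,2}$, we get from
(\ref{tri})
\[
     \chi_{j,1}(x_j-y_j)=\chi_{j,2}(x_j-y_j)=1.
\]
If $\alpha+\beta\tau\in E$ represents $x_j-y_j$, this says that
$j\alpha+\beta=j\alpha+2\beta=0$ in $\R/\Z$. Hence $\beta=0$ and
$j\alpha=0$, so that $\alpha+\beta\tau\in G_j$ and $x_j=y_j$, a
contradiction.

\smallskip\noindent{\em The case $k=2$, $g=1$.}
The two-point sets $[x_2]$ and $[y_2]$ lie in the same divisor of degree
$3$, so they meet. Being cosets of $G_2$, they coincide, and then
$x_1=y_1$ as well.

\smallskip\noindent{\em The case $k=2$, $g=2$.}
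Here $G_2=\langle1/2\rangle$ and $G_3=\langle\tau/2\rangle$. Push the
equality $D_x=D_y$ forward to the circle by $\beta:E\to\R/\Z$, and reduce
the coefficients modulo $2$. The terms $[x_2]$ and $[y_2]$ disappear. The
terms $[x_3]$ and $[y_3]$ become pairs of antipodal points, which are
equal or disjoint, so their sum consists of $0$ or $4$ points. But this
sum equals $(\beta(x_1))+(\beta(y_1))$, which forces
$\beta(x_1)=\beta(y_1)$. Exchanging the roles of $1$ and $\tau$ gives
$\alpha(x_1)=\alpha(y_1)$. Thus $x_1=y_1$ and $[x_2]+[x_3]=[y_2]+[y_3]$.
Since $G_2\ne G_3$, the pair $[x_2]$ is not $[y_3]$, so it meets $[y_2]$.
Hence $x_2=y_2$, and finally $x_3=y_3$.
\end{pf}

\begin{thm}\label{emb}
Under assumption {\rm(\ref{hyp})}, the morphism $\phi:A\to\PR^{d-1}$ is an
embedding, whatever the elliptic curve $E$. Hence $L$ is a very ample line
bundle of type $(1,\ldots,1,d)$.
\end{thm}
\begin{pf}
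By lemma~\ref{type} and propositions~\ref{map}~(i) and~\ref{inj}, we only
have to show that $\phi$ is an immersion. Suppose that its differential
kills a non-zero vector $v\in T_xA$, and let $j$ be the first index with
$v_j\ne0$. By proposition~\ref{map}~(ii),
\[
     \sum_{l\ge j}v_l[x_l]=0,
\]
which excludes $j=g+1$. Applying $S_{j,1}$ and using (\ref{tri}), we
obtain $jv_j\chi_{j,1}(x_j)=0$. This is absurd.
\end{pf}

\begin{cor}\label{main}
Suppose that $d>2^g$, or that $d\ge g(g+1)/2+3$. Then the polarization of
a generic $g$-dimensional abelian variety of type $(1,\ldots,1,d)$ is very
ample.
\end{cor}
\begin{pf}
The second hypothesis says that $k\ge3$. The first one, together with
\[
     2^g\ge1+g+\binom g2+\binom g3=1+\frac{g(g+1)}2+\binom g3,
\]
gives $k\ge2+\binom g3$. In both cases (\ref{hyp}) holds, and
theorem~\ref{emb} provides one very ample example.

The passage to the generic case is the usual one. Two line bundles
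defining the same polarization differ by a translation, so very ampleness
depends only on the point of the moduli space. An ample line bundle on an
abelian variety has no higher cohomology, so in a family its sections
extend to the neighbouring fibres. If they embed one fibre, they embed all
fibres over a Zariski neighbourhood. The very ample polarizations
therefore form a non-empty Zariski open subset of the moduli space of type
$(1,\ldots,1,d)$. This space is irreducible, being a quotient of the
Siegel space \cite[chapter~8]{BL}, so the subset is dense.
\end{pf}

\begin{rem}\normalfont
Iyer \cite{Iy} has shown that for $g\ge3$ and $d\le2g+2$, no line bundle
of type $(1,\ldots,1,d)$ is very ample. For $g=3$, the bound $d\ge9$ is
therefore sharp, and the value $k=2$ cannot be allowed in (\ref{hyp}).
For $g=4,5,6$, corollary~\ref{main} requires $d\ge13,18,24$, in place of
$d\ge17,33,65$. We do not decide the range $2g+3\le d\le g(g+1)/2+2$,
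whose first cases are $g=4$ and $d=11,12$.
\end{rem}

\end{document}
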